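# Gromov's concentration space is an absorbing set in Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the space of metric measure spaces with Gromov's observable distance is homeomorphic to the space of null sequences with the topology of coordinatewise convergence, and that its completion is homeomorphic to Hilbert space. It was not known whether this space is locally contractible. The same method shows that the space of graphons is a Hilbert cube.

## 1. Introduction

The subject of this paper is the space $\mathcal X$ of isomorphism classes of metric measure spaces, metrized by Gromov's observable distance $d_{\rm conc}$ [G, Chapter 3½]. Its topology, the *concentration topology*, is designed for sequences of unbounded dimension. For example, the unit spheres $S^n$ converge in it to the one-point space $*$. We denote the completion of $\mathcal X$ by $\overline{\mathcal X}$. Kazukawa, Nakajima and Shioya proved the following [KNS1]:

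**Theorem 1.1.** *$\mathcal X$ is contractible and locally path connected, but it is not homeomorphic to $\ell_2$.*

This left the topological type of $\mathcal X$ undetermined. The same authors asked whether $\mathcal X\setminus\{*\}$ is contractible, and whether it is locally contractible [KNS2, Question 5.2]. The closest classification result is Ishiki's recent theorem that the Gromov–Hausdorff space is homeomorphic to $\ell_2$ [I]. His proof uses the spectral decomposition of the distance function. That tool is not available here because, as the spheres show, distance functions do not pass to the limit under concentration.

Let $c_0\subset\mathbb R^{\mathbb N}$ be the space of sequences tending to zero, with the product topology. We obtain a complete answer:

**Theorem 1.2.** *$\overline{\mathcal X}$ is homeomorphic to $\ell_2$, the set $\mathcal X$ is homotopy dense in it, and $\mathcal X$ is homeomorphic to $c_0$.*

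In particular, $\mathcal X$ is a homogeneous absolute retract. Points of $c_0$ are $Z$-sets, so $\mathcal X\setminus\{*\}$ is an absolute retract as well. Thus, for the concentration topology, both parts of the question above have a positive answer.

The proof adapts the approach of Ageev, Bogatyi and Repovš to the Banach–Mazur compactum [ABR]. They use the Löwner ellipsoid to replace a noncompact group by $O(n)$. They then deform the identity equivariantly into two disjoint classes of convex bodies and apply Toruńczyk's theorem. We attach a Löwner-type ellipsoid to the set of Lipschitz functions, which replaces the group of measure-preserving transformations by orthogonal groups. Our two disjoint classes are the compact spaces and certain noncompact ones. The use of a product of orthogonal groups together with Hanner's domination theorem follows [I]. Distant points of small mass are used in [KNS2].

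The method also applies to the compactum $\mathcal W$ of graphons with the cut distance [L]. We know of no earlier determination of its topological type.

**Theorem 1.3.** *$\mathcal W$ is homeomorphic to the Hilbert cube $I^\infty=[0,1]^{\mathbb N}$.*

## 2. Preliminary facts and results

An *mm-space* is a complete separable metric space with a Borel probability measure $\mu$ of full support. When we use a pseudometric, or a measure without full support, we pass to the metric quotient of the support. We write $X'\prec X$ if there is a measure-preserving $1$-Lipschitz map $X\to X'$.

Let $\mathcal L(X)$ be the set of $1$-Lipschitz functions on $X$, and put
$$K_R(X)=\{f\in\mathcal L(X): |f|\le R\},\qquad R\in\mathbb N.$$
This set is compact for pointwise convergence. Hence it is a compact convex subset of $L^2(X)$, and the two topologies on it agree.

The Ky Fan distance between random variables is
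$$\operatorname{me}(f,g)=\inf\{\eta:\mathbb P(|f-g|>\eta)\le\eta\}\le\|f-g\|_2^{2/3}.$$
The *observable distance* $d_{\rm conc}(X,X')$ is the infimum, over all couplings of the two measures, of the Hausdorff distance between $\mathcal L(X)$ and $\mathcal L(X')$ with respect to $\operatorname{me}$.

The *box distance* $\square(X,X')$ is the infimum of those $\eta$ for which there are measure-preserving maps from $[0,1]$ to $X$ and $X'$ with the following property: the two pulled-back metrics differ by at most $\eta$ on a set of measure at least $1-\eta$. It is a complete separable metric, and $d_{\rm conc}\le\square$. For two measures on the same space it is at most twice their Prokhorov distance. See [S, Chapters 4 and 5]. Unless $\square$ is mentioned, $\mathcal X$ carries the metric $d_{\rm conc}$.

A subset $A\subset N$ is *homotopy dense* if some homotopy starting at $\operatorname{Id}_N$ maps $N$ into $A$ at all later times. A closed subset $A\subset N$ is a *$Z$-set* if every map $I^\infty\to N$ is a uniform limit of maps missing $A$. Below, "approximated" means approximated with respect to an arbitrary open cover of the target. We use four known results about separable metrizable spaces.

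$(\alpha)$ (Antonyan [An1], [An2].) Let a compact metrizable group $G$ act continuously by linear isometries on a Banach space, and let $C$ be a nonempty closed convex invariant subset. Then $C/G$ is an AR.

This applies to the space $P(K)$ of probability measures on a compact metric space $K$ on which $G$ acts isometrically. Indeed, $P(K)$ is a compact convex subset of the completion of the signed measures in the dual bounded Lipschitz norm.

$(\beta)$ (Hanner [H].) Suppose that for every open cover $\mathcal U$ of $N$, the identity is $\mathcal U$-homotopic to a map which factors through an ANR. Then $N$ is an ANR.

We use this as follows. Let $h:N\times[0,\infty]\to N$ be continuous with $h_\infty=\operatorname{Id}$. Suppose that $h_t(z)=\Psi(\Phi(z),t)$ for $t<\infty$, where $\Phi$ and $\Psi$ are continuous and $\Phi$ takes values in an ANR $Y$. A partition of unity gives a continuous $\tau:N\to[0,\infty)$ such that each track $h(\{z\}\times[\tau(z),\infty])$ lies in a member of $\mathcal U$. The map $z\mapsto h_{\tau(z)}(z)$ factors through $Y\times[0,\infty)$, so $N$ is an ANR.

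$(\gamma)$ (Toruńczyk [T1], [T2].) A compact AR is homeomorphic to $I^\infty$ if its identity map can be approximated by two maps with disjoint images. A complete AR $N$ is homeomorphic to $\ell_2$ if every map $\mathbb N\times I^\infty\to N$ can be approximated by one for which the images of the cubes $\{k\}\times I^\infty$ form a discrete family.

$(\delta)$ (Bestvina and Mogilski [BM]; see also [BRZ, Chapter 1].) Let $N$ be a homotopy dense $F_{\sigma\delta}$-subset of $\ell_2$ which is a countable union of $Z$-sets of $N$. Suppose that for every open $U\subset N$ and every $F_{\sigma\delta}$-set $C\subset I^\infty$, each map $C\to U$ can be approximated by embeddings onto $Z$-sets of $U$. Then $N$ is an $F_{\sigma\delta}$-absorbing set. All such sets are homeomorphic to each other, and by [DMM] they are homeomorphic to $c_0$.

Call a sequence $(X_k)$ in $\mathcal X$ *fast* if $\sum_k d_{\rm conc}(X_k,X_{k+1})<\infty$.

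**Lemma 2.1.** *If $(X_k)$ is fast, then there is a standard probability space $\Omega$ with measure-preserving maps to all $X_k$ such that:*

(i) *for every $R$, the sets $K_R(X_k)\subset L^2(\Omega)$ converge in the Hausdorff metric to a compact convex set; and*

(ii) *for every $\eta>0$ there is an $R$ such that, for every $k$ and every $f\in\mathcal L(X_k)$, some constant $a$ satisfies $\mathbb P(|f-a|>R)\le\eta$.*

*Moreover, if a function from $\mathcal X$ to a metric space takes every fast sequence to a convergent sequence, then it extends to a continuous map on $\overline{\mathcal X}$.*

*Proof.* Choose couplings of $X_k$ and $X_{k+1}$ that are optimal up to $2^{-k}$, and glue them into a measure on $\Omega=\prod X_k$. The sets $\mathcal L(X_k)$ then form a Cauchy sequence for the Hausdorff distance associated with $\operatorname{me}$.

Truncation at $\pm R$ retracts $\mathcal L(X_k)$ onto $K_R(X_k)$ and does not increase $\operatorname{me}$. For functions bounded by $R$, the inequality $\operatorname{me}(f,g)<\eta$ implies $\|f-g\|_2^2\le\eta^2+4R^2\eta$. This gives (i).

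Assertion (ii) holds for any single space, since bounded sets carry almost all of its measure. By the Cauchy property, it holds uniformly in $k$.

Finally, every Cauchy sequence has a fast subsequence. Two fast sequences with the same limit have subsequences which interlace to a fast sequence. So the function has a limit at each point of $\overline{\mathcal X}$, and these limits define the extension. ∎

We now construct a substitute for the Löwner ellipsoid. A compact set $K$ in a Hilbert space lies in various ellipsoids $\{f:\|f-Sf\|\le r\}$. We select the one that minimizes a strictly convex cost, and then truncate $S$ to finite rank.

**Proposition 2.2.** *Let $D$ be the unit ball of a real Hilbert space $H$. To every nonempty compact $K\subset D$ and every $n\in\mathbb N$ one can assign a nonnegative self-adjoint operator $A_n(K)$ such that:*

(i) $\operatorname{rank}A_n(K)\le n^3$ *and* $\|A_n(K)\|\le\sqrt n$;

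(ii) *$A_n$ is continuous from the Hausdorff metric to the operator norm;*

(iii) *$A_n(jK)=jA_n(K)j^*$ for every linear isometric embedding $j$; and*

(iv) *for every compact $K^*\subset D$ there are numbers $\varepsilon_n\to0$ such that every compact $K\subset K^*$ lies in the $\varepsilon_n$-neighborhood of the ellipsoid $A_n(K)D$.*

*Proof.* On the Hilbert–Schmidt operators consider
$$J_K(S)=\|S\|_{HS}^2+n\max_{f\in K}\|f-Sf\|^2 .$$
The second term is convex and continuous. So $J_K$ has a unique minimizer $S_K$, and
$$J_K(S)\ge J_K(S_K)+\|S-S_K\|_{HS}^2\quad\text{for all }S.$$
Also $\|S_K\|_{HS}^2\le J_K(0)\le n$. Put $T=(S_KS_K^*)^{1/2}$ and $A_n(K)=(T-1/n)_+$. At most $n^3$ eigenvalues of $T$ exceed $1/n$, which gives (i).

The displayed inequality yields $\|S_K-S_{K'}\|_{HS}^2\le2\sup|J_K-J_{K'}|$, where the supremum is taken over $\|S\|_{HS}^2\le n$. This supremum tends to zero as $K'\to K$, and (ii) follows by continuous functional calculus.

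If $\Pi$ is the orthogonal projection onto a closed subspace containing $K$, then $J_K(\Pi S\Pi)\le J_K(S)$. Hence $S_K=\Pi S_K\Pi$, which gives (iii).

For (iv), write $S_K=TV$ with $\|V\|\le1$. Then
$$\|f-A_n(K)Vf\|\le\|f-S_Kf\|+1/n\quad\text{for }f\in K.$$
Comparing $S_K$ with the projection onto a finite-dimensional subspace $E$, we obtain
$$\max_{f\in K}\|f-S_Kf\|^2\le\frac{\dim E}{n}+\max_{f\in K^*}\operatorname{dist}(f,E)^2 .$$
The last term can be made arbitrarily small by the choice of $E$. ∎

Put $d_n=2n^3$ and $G=\prod_nO(d_n)$. Let $A$ be a nonnegative self-adjoint operator of rank at most $n^3$. A *frame* of $A$ is an operator $B:\mathbb R^{d_n}\to H$ with $BB^*=A^2$. Frames have the following properties.

(1) Frames exist and map the unit ball onto $AD$. Any two frames of $A$ differ by right multiplication by an element of $O(d_n)$.

(2) If $A^k\to A$ in norm, all of rank at most $n^3$, and $B$ is a frame of $A$, then there are frames $B^k$ of $A^k$ with $B^k\to B$.

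Indeed, $Aj^*$ is a frame whenever $j$ is an isometric embedding into $\mathbb R^{d_n}$ of a subspace containing the range of $A$. Every frame satisfies $\|B^*v\|=\|Av\|$ for all $v$, and this gives the rest of (1). For (2), choose $j$ on the sum of the ranges of $A$ and $A^k$. The frames $Aj^*$ and $A^kj^*$ are at distance at most $\|A-A^k\|$. Multiply both by the orthogonal matrix that turns the first into $B$.

## 3. Proof of Theorem 1.2

Theorem 1.2 reduces to the following two statements.

**Theorem 3.1.** *There are a compact AR $Y$ and continuous maps*
$$\Phi:\overline{\mathcal X}\to Y,\qquad \Psi:Y\times[0,\infty)\to(\mathcal X,\square)$$
*such that the maps $h_t(Z)=\Psi(\Phi(Z),t)$ have the following properties:*

(a) *$h_t(Z)$ is a compact mm-space of diameter less than $2t+2$, and $h_0(Z)=*$;*

(b) *$h_t(X)\prec X$ for $X\in\mathcal X$; and*

(c) *with $h_\infty=\operatorname{Id}$, the map $h:\overline{\mathcal X}\times[0,\infty]\to\overline{\mathcal X}$ is continuous.*

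**Theorem 3.2.** *The following assertions hold:*

(d) *every map $\mathbb N\times I^\infty\to\overline{\mathcal X}$ can be approximated by one for which the images of the cubes form a discrete family;*

(e) *$\mathcal X$ is an $F_{\sigma\delta}$-subset of $\overline{\mathcal X}$, and it is a countable union of $Z$-sets of $\mathcal X$; and*

(f) *if $U\subset\mathcal X$ is open and $C\subset I^\infty$ is an $F_{\sigma\delta}$-set, then every map $C\to U$ can be approximated by embeddings onto $Z$-sets of $U$.*

Indeed, by Theorem 3.1 and $(\beta)$, the space $\overline{\mathcal X}$ is a contractible ANR, hence an AR, and $\mathcal X$ is homotopy dense in it. By (d) and $(\gamma)$, $\overline{\mathcal X}$ is homeomorphic to $\ell_2$. By (e), (f) and $(\delta)$, $\mathcal X$ is homeomorphic to $c_0$.

*Proof of Theorem 3.1.* For $X\in\mathcal X$ put
$$K(X)=\bigcup_{R\in\mathbb N}R^{-2}K_R(X).$$
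The $R$-th set in this union is compact, contains $0$, and lies in the ball of radius $1/R$. So $K(X)$ is a compact subset of the unit ball of $L^2(X)$.

For each $n$ choose a frame $B_n$ of $A_n(K(X))$. For $\zeta\in\mathbb R^{d_n}$, let $p_{n,\zeta}$ be the point of $K_n(X)$ nearest to $B_n\zeta$ in $L^2(X)$. The map $\zeta\mapsto p_{n,\zeta}$ is $\sqrt n$-Lipschitz into $L^2(X)$. In particular, $p_{n,\zeta}(x)$ is continuous in $\zeta$ for every $x$.

Let $u_{n,\theta}(x)$ be the mean value of $p_{n,\zeta}(x)$ over the ball $|\zeta-\theta|\le1/n$. Then:

(3) $u_{n,\theta}\in K_n(X)$, and $\|u_{n,\theta}-f\|_2\le\|B_n\theta-f\|_2+n^{-1/2}$ for every $f\in K_n(X)$; and

(4) $|u_{n,\theta}(x)-u_{n,\theta'}(x)|\le L_n|\theta-\theta'|$ for every $x$, where $L_n$ depends only on $n$.

For (3), note that the nearest point map is $1$-Lipschitz and fixes $f$. For (4), use the bound $|p_{n,\zeta}|\le n$ and estimate the volume of the symmetric difference of two balls.

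Let $\Theta_n\subset\mathbb R^{d_n}$ be the closed ball of radius $n$. Let $\mathcal K_n$ be the compact set of $L_n$-Lipschitz functions $\Theta_n\to[-n,n]$, with the uniform metric. The group $G$ acts on $\mathcal K=\prod_n\mathcal K_n$, isometrically for the usual product metric. By $(\alpha)$, the compact space $Y=P(\mathcal K)/G$ is an AR. Define
$$\xi=(\xi_n):X\to\mathcal K,\qquad \xi_n(x)(\theta)=u_{n,\theta}(x).$$
Each $\xi_n$ is $1$-Lipschitz by (3). By (1), the orbit $\Phi(X)\in Y$ of the measure $\xi_*\mu$ does not depend on the frames.

**Lemma 3.3.** *$\Phi$ extends to a continuous map on $\overline{\mathcal X}$.*

*Proof.* Let $(X_k)$ be fast, and work in the space $L^2(\Omega)$ given by Lemma 2.1. The sets $K(X_k)$ converge in the Hausdorff metric. By Proposition 2.2(ii), (iii) and property (2), we can choose frames $B_n^k$ for $X_k$ which converge as $k\to\infty$, for every $n$.

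The compact convex sets $K_n(X_k)$ also converge. Hence the nearest points $p^k_{n,\zeta}$ converge in $L^2(\Omega)$ for every $\zeta$. By dominated convergence, so do the functions $u^k_{n,\theta}$ for every $\theta$.

Applying this to a finite net in $\Theta_n$ and using (4), we see that the maps $\xi_n^k:\Omega\to\mathcal K_n$ form a Cauchy sequence in measure. So the maps $\xi^k$ converge in measure, and $\Phi(X_k)$ converges. Now apply the last assertion of Lemma 2.1. ∎

For $t\ge0$ define a continuous $G$-invariant pseudometric on $\mathcal K$ by
$$\rho_t(y,y')=\max_n s_n(t)\|y_n-y'_n\|_\infty,\qquad s_n(t)=\min\{1,(t-n+1)_+\}.$$
Let $\Psi(Gm,t)$ be the mm-space $(\mathcal K,\rho_t,m)$. The pseudometric $\rho_t$ is continuous in $t$ for the uniform norm. For fixed $t$, weak convergence of measures implies box convergence. Hence $\Psi$ is continuous.

Only the indices $n<t+1$ contribute to $\rho_t$, which gives (a). The map $\xi$ gives (b).

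It remains to prove continuity of $h$ at $t=\infty$. Since $\mathcal X$ is dense and each $h_t$ is continuous, it suffices to show that
$$d_{\rm conc}(X_k,h_{t_k}(X_k))\to0$$
whenever $(X_k)$ is fast and $t_k\to\infty$. We couple the two spaces by $\xi$. Then $\mathcal L(h_{t_k}(X_k))\subset\mathcal L(X_k)$, so we only have to approximate the elements of the larger set.

Fix $\eta>0$ and take $R$ from Lemma 2.1(ii). The closure $K^*$ of $\bigcup_kK(X_k)$ is compact. With $\varepsilon_n$ as in Proposition 2.2(iv), choose $n\ge R^2$ such that
$$R^2\varepsilon_n+n^{-1/2}\le\eta^{3/2}.$$

Let $f\in\mathcal L(X_k)$. Outside a set of measure at most $\eta$, it equals $a+f'$, where $a$ is a constant and $f'\in K_R(X_k)$. Since $R^{-2}f'\in K(X_k)$, there is a $\theta\in\Theta_n$ with $\|B_n\theta-f'\|_2\le R^2\varepsilon_n$. By (3),
$$\operatorname{me}(f,a+u_{n,\theta})\le2\eta .$$
Once $t_k\ge n$, the function $a+u_{n,\theta}$ belongs to $\mathcal L(h_{t_k}(X_k))$. This proves (c). ∎

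*Proof of Theorem 3.2.* We first describe two ways of perturbing an mm-space.

Take at least two and at most countably many mm-spaces $X_0,X_1,\dots$ of diameter less than $L$, and positive weights $w_i$ with sum $1$. Their *sum at distance $L$* is the disjoint union with the measure $\sum w_i\mu_i$, in which points of different summands are at distance $L$. It has the following properties.

(5) The sum is at box distance at most $1-w_0$ from $X_0$. It depends $\square$-continuously on $L$, on the weights in the $\ell_1$-norm, and on any finitely many of the summands.

(6) The number of summands and the list of their weights are isomorphism invariants of the sum.

Property (5) follows by concatenating parametrizations. For (6), note that $L$ is the diameter of the sum and the summands are the classes of the relation $d(x,x')<L$.

Next, let $C_j=\{0,1\}^{4^j}$, with the uniform measure $\mu_j$ and the Hamming metric $\rho^j$ normalized to diameter $1$. The Efron–Stein inequality bounds a variance by the sum of the expected conditional variances in the individual coordinates. It gives:

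(7) Every $1$-Lipschitz function on $C_j$ has variance at most $4^{-j-1}$. Consequently, every subset of $C_j$ of diameter at most $1/4$ has measure at most $4^{1-j}$.

The second assertion is Chebyshev's inequality for the distance from a point, whose mean is $1/2$.

For $\lambda,w\in(0,1]$, let $\mathcal D(j,\lambda,w)$ be the set of mm-spaces admitting a $1$-Lipschitz map $F$ to $(C_j,\lambda\rho^j)$ with $F_*\mu\ge w\mu_j$. Put $\gamma_j=2^{-j}/|C_j|$.

**Lemma 3.4.** *For every $X\in\mathcal X$ and all $\lambda,w\in(0,1]$, we have $d_{\rm conc}(X,\mathcal D(j,\lambda,w))\ge\gamma_j$ for all sufficiently large $j$.*

*Proof.* Choose Borel sets $E_1,\dots,E_m\subset X$ of diameter at most $\lambda/8$ whose union has measure at least $1-w/2$. Let $j$ be so large that $2\gamma_j\le\lambda/8$. Suppose that $d_{\rm conc}(X,X')<\gamma_j$, where $X'\in\mathcal D(j,\lambda,w)$ has the map $F$.

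In a suitable coupling, the $|C_j|$ functions $\lambda\rho^j(F(\cdot),y)$, $y\in C_j$, are simultaneously within $\gamma_j$ of elements of $\mathcal L(X)$, outside a set of measure at most $2^{-j}$. If the pairs $(x,x')$ and $(z,z')$ avoid this set and $x,z\in E_i$, then taking $y=F(z')$ gives
$$\lambda\rho^j(F(x'),F(z'))\le\lambda/8+2\gamma_j\le\lambda/4 .$$
Thus, with probability at least $1-w/2-2^{-j}$, the map $F$ takes values in a union of $m$ sets of $\rho^j$-diameter at most $1/4$. By (7) and the inequality $F_*\mu\ge w\mu_j$,
$$w(1-m4^{1-j})\le w/2+2^{-j}.$$
This fails for large $j$. ∎

We now prove (e). The sets
$$\mathcal Z_m=\{X\in\mathcal X: d_{\rm conc}(X,\mathcal D(j,1,1))\ge\gamma_j\text{ for all }j\ge m\}$$
are closed, and they cover $\mathcal X$ by Lemma 3.4.

Given $f:I^\infty\to\mathcal X$, consider the map $c\mapsto h_t(f(c))\times C_j$, where the product has the maximum metric. It is $\square$-continuous and takes values in $\mathcal D(j,1,1)$, so it misses $\mathcal Z_m$ when $j\ge m$. Averaging Lipschitz functions over $C_j$ and using (7), we see that it is within $4^{-(j+1)/3}$ of $h_t\circ f$. Since $h_t\circ f\to f$ uniformly, $\mathcal Z_m$ is a $Z$-set.

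For $i\ge2$, let $\mathcal X(i,m)$ consist of the mm-spaces containing $m$ Borel sets of diameter at most $1/i$ whose union has diameter at most $m$ and measure at least $1-1/i$. This class is closed downward under $\prec$. Each of its members is within box distance $2/i$ of a space with at most $m$ points and diameter at most $m$. Such finite spaces form a $\square$-totally bounded set. We claim that
$$\mathcal X=\bigcap_i\bigcup_m\operatorname{cl}\mathcal X(i,m),$$
where the closures are taken in $\overline{\mathcal X}$.

The inclusion $\subset$ is clear. Suppose that $Z\in\operatorname{cl}\mathcal X(i,m)$. By (b) and the continuity of $\Phi$ and $\Psi$, every $h_t(Z)$ lies in the $\square$-closure of $\mathcal X(i,m)$. So if $Z$ belongs to the right-hand side, the set $\{h_t(Z):t<\infty\}$ is $\square$-totally bounded. As $\square$ is complete, $h_t(Z)$ converges to an mm-space along some sequence $t\to\infty$. By (c), this mm-space is $Z$. This proves (e).

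We treat (d) and (f) with common notation. In case (d) let $U=N=\overline{\mathcal X}$, and in case (f) let $U$ be the given open subset of $N=\mathcal X$. Let $f$ be the given map into $U$, and let $\mathcal U$ be an open cover of $U$. Put
$$\omega(Z)=\tfrac14\min\Big\{1,\ \sup_{V\in\mathcal U}d_{\rm conc}(Z,N\setminus V)\Big\}.$$
This function is $1/4$-Lipschitz and positive on $U$. The closed $\omega(Z)$-ball about $Z\in U$ lies in a member of $\mathcal U$.

By (c) and a partition of unity, there is a continuous $\tau:U\to[0,\infty)$ with $d_{\rm conc}(h_{\tau(Z)}(Z),Z)<\omega(Z)/2$. Set
$$t(c)=\tau(f(c)),\qquad X(c)=h_{t(c)}(f(c)),\qquad w(c)=\omega(f(c))/4\le1/16 .$$
The map $c\mapsto X(c)$ is $\square$-continuous.

In both cases, $g(c)$ will be a sum in which $X(c)$ has weight at least $1-2w(c)$. By (5), we then have $d_{\rm conc}(g(c),f(c))\le\omega(f(c))$. So $g$ takes values in $U$ and is $\mathcal U$-close to $f$. Moreover $\omega(g(c))\le5w(c)$, which gives:

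(8) If $g(c_k)$ converges in $U$, then $\inf_kw(c_k)>0$.

To prove (d), let $c\in\{k\}\times I^\infty$. Define $g(c)$ as the sum, at distance $2t(c)+2+k$, of $X(c)$ and $k$ points, each point having weight $w(c)/k$. The images of the cubes are compact, and they are pairwise disjoint by (6).

Suppose that they do not form a locally finite family. Then there is a fast sequence $g(c_i)$ with $c_i\in\{k_i\}\times I^\infty$ and $k_i\to\infty$. The function equal to $0$ on $X(c_i)$ and to $k_i$ on the added points is $1$-Lipschitz. By (8), it takes each of these two values on a set whose measure is bounded away from zero. This contradicts Lemma 2.1(ii), and (d) follows.

To prove (f), we use the following standard fact.

(9) There are continuous functions $r_j:I^\infty\to[0,1]$ such that $r_j(c)\to0$ if and only if $c\in C$.

To see this, write $C=\bigcap_i\bigcup_lF_{il}$, with the sets $F_{il}$ closed and increasing in $l$. Use a metric on $I^\infty$ bounded by $1$, and let the distance to the empty set be $1$. Take a continuous $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[1,2]$ and vanishing outside $(1/2,4)$. Enumerate the functions
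$$2^{-i}\psi\big(2^k\operatorname{dist}(c,F_{il})\big),\qquad i,l\ge1,\ k\ge0,$$
as a single sequence. Fix $i$. If $c\in\bigcup_lF_{il}$, only finitely many of the corresponding terms are nonzero at $c$. Otherwise, infinitely many equal $2^{-i}$. This proves (9).

For $c\in C$, let $T(c)$ be $\prod_jC_j$ with the product measure and the pseudometric $\sup_jr_j(c)\rho^j$. By (9), this is a compact mm-space of diameter at most $1$. Write $c=(c^1,c^2,\dots)$. Define $g(c)$ as the sum, at distance $2t(c)+2$, of:

- the space $T(c)$, with weight $w(c)$;
- one point of weight $3^{-i}(1+c^i)w(c)$ for each $i\ge1$; and
- the space $X(c)$, with the remaining weight, which is at least $1-2w(c)$.

*The map $g$ is continuous.* Let $g_J$ be defined in the same way, using only the first $J$ factors of $T(c)$. By (5), $g_J$ is $\square$-continuous, and $g_J(c)\prec g(c)$. Given a $1$-Lipschitz function on $g(c)$, average it on the summand $T(c)$ over the factors with $j>J$. Since the distance between different summands is constant, the result is $1$-Lipschitz on $g_J(c)$. By the Efron–Stein inequality, the squared $L^2$-error is at most $\sum_{j>J}4^{-j-1}$. Hence $g_J\to g$ uniformly for $d_{\rm conc}$.

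*The map $g$ is injective.* In decreasing order, the weights are that of $X(c)$, then $w(c)$, and then $3^{-i}(1+c^i)w(c)$ for $i=1,2,\dots$. By (6), the space $g(c)$ determines $c$.

*The map $g:C\to U$ is closed.* Suppose that $g(c_k)\to X\in U$. By (8), $w(c_k)\ge w$ for some $w>0$. Passing to a subsequence, assume that $c_k\to c\in I^\infty$. We must show that $c\in C$.

If $c\notin C$, there is a $\lambda>0$ such that $r_j(c)>\lambda$ for infinitely many $j$. Fix such a $j$. For large $k$ we have $r_j(c_k)>\lambda$. Projecting $T(c_k)$ to $C_j$ and sending all other summands to one point shows that $g(c_k)\in\mathcal D(j,\lambda,w)$. Therefore $d_{\rm conc}(X,\mathcal D(j,\lambda,w))=0$ for infinitely many $j$, contrary to Lemma 3.4.

Thus $g$ is a closed embedding into $U$. Finally, every $g(c)$ is a noncompact space. On the other hand, any map $\varphi:I^\infty\to U$ is the uniform limit of the maps $h_t\circ\varphi$. These take values in $U$ for large $t$, and their values are compact spaces by (a). Hence $g(C)$ is a $Z$-set of $U$. ∎

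## 4. Proof of Theorem 1.3

A *graphon* is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The cut distance is the infimum of the cut norm of the difference over measure-preserving rearrangements. We use the following facts from [L] and [J]:

- The resulting metric space $\mathcal W$ is compact.
- Its topology is that of convergence of all subgraph densities.
- A symmetric $[0,1]$-valued kernel on any standard probability space defines a point of $\mathcal W$.
- The cut norm is at most the operator norm on $L^2$, and the two norms define the same convergence on uniformly bounded kernels.

Let $T$ be the integral operator of $W$. As in Szegedy's spectral regularity lemma [Sz], we truncate its spectrum and put $A_n=(|T|-1/n)_+$. This operator has rank at most $n^2$. Choose a frame $B_n$ of it, and define $\xi_n:[0,1]\to\mathbb R^{d_n}$ by
$$(B_n\theta)(x)=\langle\theta,\xi_n(x)\rangle .$$
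We have $A_n=TV$ with $\|V\|\le1$, and $\|Tf\|_\infty\le\|f\|_2$. So $\xi_n$ takes values in the closed unit ball $D_n$ almost everywhere.

Let $\kappa(a,z)$ be the Gaussian density on $\mathbb R^{d_n}$ with mean $a$ and covariance $n^{-2}\operatorname{Id}$. For $a,b\in D_n$ put
$$q(z)=\int_0^1\kappa(\xi_n(x),z)\,dx,\qquad \pi_a(x)=\int\frac{\kappa(a,z)\,\kappa(\xi_n(x),z)}{q(z)}\,dz,\qquad v_n(a,b)=\langle T\pi_a,\pi_b\rangle .$$
Each $\pi_a$ is a probability density on $[0,1]$. We also have
$$\kappa(\xi_n(x),z)/q(z)\le e^{n^2(2|z|+1)}.$$
Hence $v_n$ belongs to the convex set $\mathcal C_n$ of continuous symmetric functions $D_n^2\to[0,1]$.

The set $P(\prod D_n)\times\prod\mathcal C_n$ is a closed convex invariant subset of a Banach $G$-space, if the second factor is given the norm $\sum2^{-n}\|v_n\|_\infty$. By $(\alpha)$, its orbit space $Y$ is an AR. Let $\Phi(W)\in Y$ be the orbit of the pair formed by the law of $(\xi_n)$ and the sequence $(v_n)$. It depends neither on the frames nor on rearrangements of $W$.

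Suppose that $W^k\to W$ in cut norm. Then $T^k\to T$ in operator norm, and by (2) we may choose frames so that $\xi_n^k\to\xi_n$ in $L^2$. By the bound above and dominated convergence, $\pi_a^k\to\pi_a$ in $L^2$, uniformly in $a$. Hence $v_n^k\to v_n$ uniformly. Thus $\Phi$ is a well-defined continuous map $\mathcal W\to Y$.

For $t=n+s$ with $n\ge1$ and $s\in[0,1]$, let $\Psi(G(m,v),t)$ be the kernel
$$(1-s)\,v_n(a_n,b_n)+s\,v_{n+1}(a_{n+1},b_{n+1})$$
on the probability space $(\prod D_n,m)$. Its subgraph densities are continuous in $(m,v,t)$, so $\Psi$ is continuous.

**Lemma 4.1.** *The graphon $W_n(x,y)=v_n(\xi_n(x),\xi_n(y))$ differs from $W$ by at most $4/n$ in cut norm.*

*Proof.* Let $x$ be uniform in $[0,1]$, and, given $x$, let $z$ have density $\kappa(\xi_n(x),\cdot)$. Put $Pf=\mathbb E[\,\mathbb E[f(x)\mid z]\mid x]$. Then $0\le P\le\operatorname{Id}$, and $W_n$ is the kernel of $PTP$. For $f=B_n\theta$,
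$$\|f-Pf\|^2\le\langle f-Pf,f\rangle=\mathbb E\big(f(x)-\mathbb E[f(x)\mid z]\big)^2\le\mathbb E\langle\theta,\xi_n(x)-z\rangle^2=|\theta|^2/n^2 .$$
Hence $\|(\operatorname{Id}-P)A_n\|\le1/n$. It follows that $\|(\operatorname{Id}-P)T\|\le2/n$ and $\|T-PTP\|\le4/n$. ∎

The point $\Psi(\Phi(W),n+s)$ is represented by $(1-s)W_n+sW_{n+1}$. By Lemma 4.1, it tends to $W$ uniformly as $n\to\infty$. By $(\beta)$, $\mathcal W$ is an ANR. It is contractible by the homotopy $W\mapsto sW$, so it is an AR.

Finally, fix $\varepsilon\in(0,1)$. Let $f_1(W)$ be obtained by giving $W$ total mass $1-\varepsilon$ and adding a set of isolated vertices of mass $\varepsilon$. Let $f_2(W)=\varepsilon+(1-\varepsilon)W$. Both maps are continuous and within $2\varepsilon$ of the identity.

The law of the degree function $x\mapsto\int W(x,y)\,dy$ depends only on the point of $\mathcal W$. For $f_1(W)$ it has an atom at $0$, while for $f_2(W)$ it is supported in $[\varepsilon,1]$. So the two images are disjoint, and $(\gamma)$ completes the proof. ∎
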